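\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RS}{\mathcal R}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sn}{\mathsf s}
\newcommand{\ta}{\tilde\alpha}
\newcommand{\tb}{\tilde\beta}
\newcommand{\tin}{\Theta_\infty}

\begin{document}
\title{The Fifth Painlev\'e Transcendent on the Imaginary Axis:\\
Convergent Expansions for All Monodromy Data\\ and the Connection Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

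\begin{abstract}
The behaviour as $t\to\pm i\infty$ is determined for every solution of the
isomonodromy system of the fifth Painlev\'e equation, with no restriction on the
parameters or on the monodromy data. Apart from one truncated family, each
solution is a quotient of series that converge on the whole Riemann surface of
$\ln t$. The terms of these series are shifts of a single Borel summable function,
and their leading terms give one asymptotic formula, valid also at zeros and
poles. The constant connecting the asymptotics of the $\tau$-function at $0$ and
at $i\infty$ is evaluated in Barnes functions.
\end{abstract}

\section{Introduction}

This paper concerns monodromy preserving deformations of the equation
\begin{equation}\label{lin}
\frac{dY}{d\lambda}=\Big(\frac t2\sigma_3+\frac{A_0}\lambda+\frac{A_1}{\lambda-1}\Big)Y,
\qquad \sigma_3=\operatorname{diag}(1,-1),
\end{equation}
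near $t=\pm i\infty$. For $\Theta_0,\Theta_1,\tin\in\C$ put
\[
N_1=-z,\quad N_2=N_1-\Theta_0,\quad N_3=-z-\tfrac12(\Theta_0-\Theta_1+\tin),\quad
N_4=N_3-\Theta_1,\quad S=\textstyle\sum N_j .
\]
The parametrization of Jimbo and Miwa \cite{JM} then reads
\[
A_0=\begin{pmatrix}-\frac12(N_1+N_2)&uN_2\\-N_1/u&\frac12(N_1+N_2)\end{pmatrix},\qquad
A_1=\begin{pmatrix}\frac12(N_3+N_4)&-uyN_3\\N_4/(uy)&-\frac12(N_3+N_4)\end{pmatrix},
\]
and the deformation equations, with a dot for $d/dt$, are
\begin{equation}\label{ids}
\begin{gathered}
t\dot y=(t-S)y+(N_1+N_3)y^2+N_2+N_4,\\
t\dot z=yN_1N_3-N_2N_4/y,\qquad t\dot u/u=N_1+N_2-yN_3-N_4/y .
\end{gathered}
\end{equation}
The function $y$ solves the fifth Painlev\'e equation $P_5$, and $y,z$ are
meromorphic on the Riemann surface $\RS$ of $\ln t$. We define the $\tau$-function,
up to a constant factor, by
\begin{equation}\label{tau}
t\dot\tau/\tau=h:=\tfrac14tS-\tfrac18S^2+yN_1N_3+N_2N_4/y .
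\end{equation}
The $\zeta$-function of \cite{AK19} equals
$h+\frac14(2\Theta_0+\tin)t+\frac18(2\Theta_0+\tin)^2$.

Near the imaginary axis a general solution is governed by the quantity
$E=e^tt^{-\nu}$, where the monodromy data fix $\nu$ modulo $4$. Andreev and Kitaev
\cite[Theorems 3.1--3.3]{AK19}, generalizing results of McCoy and Tang \cite{MT},
found the leading terms and the monodromy data for $|\Re\nu|<3/2$. They exclude
neighbourhoods of zeros and poles and certain discrete values of $\nu$. The other
cases were deferred to a second part, which we have not seen. Shimomura
\cite{Sh18} constructed series solutions and computed their monodromy data. His
series converge where $E/t$ and $1/(Et)$ are small, a region that contains the
axis when $|\Re\nu|<1$. In \cite{Sh25} he classified the solutions in the
directions $|\arg t|<\pi/2$ for generic $\Theta$'s.

Nagoya \cite{Na} conjectured that $\tau$ expands at $i\infty$ in a Fourier series
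of irregular conformal blocks; see also \cite{BLMST}. These blocks are formal
series in $1/t$. Nagoya and Nakagawa \cite{NN} recently obtained the expansion by
a coefficientwise confluence from $P_6$. Lisovyy, Nagoya and Roussillon \cite{LNR}
suggested reading it as an exact equality. They also conjectured a formula for the
constant relating it to the expansion at $t=0$ \cite[Conjecture D]{LNR}. Such
constants have been established for several other Painlev\'e equations
\cite{ILP,ILTZ}, but we know of no proof for the general $P_5$.

We go beyond these works in three respects.
\begin{enumerate}
\item The Fourier series is shown to be an exact identity. Its terms are Borel
sums, and it converges on all of $\RS$ for all values of the parameters
(Theorem~\ref{th1}).
\item Asymptotics on the imaginary axis are obtained for \emph{every} solution of
\eqref{ids}. This covers the whole range of $\nu$, integer $\Theta$'s, reducible
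monodromy, and the zeros and poles (Theorems~\ref{th2} and \ref{th3}).
\item The constant connecting $0$ and $i\infty$ is evaluated (Theorem~\ref{th4}).
\end{enumerate}
The constant for the real axis, which is also part of \cite[Conjecture D]{LNR}, is
not considered.

We first solve \eqref{ids} in Shimomura's region, using his expansion variables.
Schlesinger transformations then show that the normalized $\tau$-function is
quasi-periodic in $\nu$, and this gives it everywhere. The role of such
periodicity at an irregular point was observed for $P_3$ in \cite{ILT}. For
summability of Painlev\'e expansions see \cite{Bi,Co}, and for recent related work
on $P_1$ see \cite{IT}.

Section~\ref{s:mon} recalls the monodromy data and Section~\ref{s:res} states the
results at infinity. They are proved in Sections~\ref{s:d1} and \ref{s:d2}, and
compared with earlier formulae in Section~\ref{s:cmp}. Section~\ref{s:zero} treats
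$t\to0$. The Schlesinger transformations are verified in Appendix~\ref{s:app}.

\section{The Manifold of Monodromy Data}\label{s:mon}

We keep the conventions of \cite{AK19}. Let $|\arg t|<\pi$ and $x=\lambda t$.
Denote by $Y_1$ and $Y_2$ the solutions of \eqref{lin} that behave like
$(I+O(\lambda^{-1}))e^{\lambda t\sigma_3/2}\lambda^{-\tin\sigma_3/2}$ in the sectors
$|\arg x+\frac\pi2|<\pi$ and $|\arg x-\frac\pi2|<\pi$. From a point high in the
upper $x$-half-plane draw counterclockwise loops around $x=0$ and $x=t$, the first
to the left of the second. They take $Y_2$ to $Y_2M^0$ and $Y_2M^1$. The matrices
$M^k=(m^k_{ij})\in SL_2(\C)$ are first integrals of \eqref{ids} and satisfy
\begin{equation}\label{manifold}
\operatorname{tr}M^k=2\cos\pi\Theta_k,\qquad
m^1_{11}m^0_{11}+m^1_{12}m^0_{21}=e^{-\pi i\tin}.
\end{equation}
Multiplying $u$ by a constant conjugates both by a diagonal matrix.

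Two known results will be used.
\begin{itemize}
\item[(A)] If $\Theta_0,\Theta_1\notin\Z$, the $\tau$-function of any solution of
\eqref{ids} is holomorphic on $\RS$ \cite{Mi}.
\item[(B)] If neither $M^0$ nor $M^1$ is scalar, then $t$, the $\Theta$'s, $M^0$
and $M^1$ determine $y,z,u$ uniquely (\cite[Proposition 2.1]{AK00}; see also
\cite[Section 2.1]{Sh25}).
\end{itemize}

\section{Results}\label{s:res}

For $p\in\C^4$ write $p_*=p_1p_2p_3p_4$ and $p_{(j)}=\prod_{k\ne j}p_k$. We lift
\eqref{ids} to the system
\begin{equation}\label{W}
t\dot p_j=\tfrac14(t-S)p_j+q_{(j)},\qquad t\dot q_j=-\tfrac14(t-S)q_j-p_{(j)},
\qquad N_j=p_jq_j,\quad S=\textstyle\sum N_j .
\end{equation}
It has the form $t\dot p_j=\partial h/\partial q_j$,
$t\dot q_j=-\partial h/\partial p_j$ with $h=\frac14tS-\frac18S^2+p_*+q_*$, so that
$\dot h=S/4$. Since $t\dot N_j=q_*-p_*$, the quantities $\Theta_0=N_1-N_2$,
$\Theta_1=N_3-N_4$ and $\tin=N_1+N_2-N_3-N_4$ are constant. Differentiation shows
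that
\begin{equation}\label{proj}
y=\frac{p_2p_4}{q_1q_3},\qquad z=-p_1q_1,\qquad u=e^{t/2}t^{\tin/2}\,\frac{q_1}{p_2}
\end{equation}
solve \eqref{ids} whenever $q_1p_2q_3p_4\not\equiv0$, and the two expressions for
$h$ agree. Every solution of \eqref{ids} arises in this way: take $p_2=q_3=1$ at
the initial point. Thus $p,q$ are eigenvector coordinates of the kind used in
\cite{JMMS}.

Solutions will be labelled by $w=(\alpha,\beta)\in\C^4\times\C^4$. Put
\[
a_j=\alpha_j\beta_j,\quad \nu=\textstyle\sum a_j,\quad \varphi=\frac12(a_1+a_2),\quad
E=e^tt^{-\nu},\quad \omega_\nu=e^{\nu t/4}t^{-\nu^2/8},
\]
where $E^c$ means $e^{ct}t^{-c\nu}$. For $n\ge0$ define the polynomials
\[
g_{j,n}=\alpha_j^n\prod_{k=1}^{n-1}(a_j+k)^{n-k},\qquad
g_{j,-n}=\beta_j^n\prod_{k=1}^{n-1}(a_j-k)^{n-k},
\]
and let $g_{\bm}(w)=\prod_jg_{j,m_j}$ for $\bm\in\Z^4$. The unit vectors of $\Z^4$
are $\be_j$, and $\one$ is their sum. Throughout, $\Sigma$ is the part with $|t|$
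large of an arbitrary closed subsector of $-\pi/2<\arg t<3\pi/2$ that contains
$\pi/4\le\arg t\le3\pi/4$.

\begin{theorem}\label{th1}
There is a holomorphic function $B(t;a)$ on $\RS\times\C^4$ with the following
properties.

{\rm(i)} In $\Sigma$, and locally uniformly in $a$, the function $B/\omega_\nu$ is
the Borel sum of a series $1+\sum_{k\ge1}D_k(a)t^{-k}$. The Borel transform of this
series is holomorphic in $\C\setminus((-\infty,-1]\cup[1,\infty))$.

{\rm(ii)} For each $\bm\in\Z^4$ the series
\begin{equation}\label{fourier}
\tau_{\bm}(t;w)=\sum_{n\in\Z}(-1)^ng_{\bm+n\one}(w)\,B(t;a+\bm+n\one)
\end{equation}
converges locally uniformly on $\RS\times\C^8$.

{\rm(iii)} For every $w\in\C^8$ one has $\tau_0\not\equiv0$, and
\begin{equation}\label{pq}
p_j=t^{1/8}\tau_{\be_j}/\tau_0,\qquad q_j=t^{1/8}\tau_{-\be_j}/\tau_0
\end{equation}
solve \eqref{W}. This solution has $N_j-N_k=a_j-a_k$ and $\tau$-function $\tau_0$.
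\end{theorem}

We call \eqref{pq}, and its image under \eqref{proj}, \emph{the solution $w$}.
Below, each symbol $[1]$ stands for a function of the form $1+O(1/t)$.

\begin{theorem}\label{th2}
Fix $w\in\C^8$ and $K>0$. Let $t\to\infty$ in $\Sigma$ so that
\begin{equation}\label{range}
|E|\le K|t|^2\quad\text{if }\alpha_*\ne0,\qquad
|E|^{-1}\le K|t|^2\quad\text{if }\beta_*\neq0 .
\end{equation}
Then $\tau_0=\omega_\nu\mathcal F$, $p_j=E^{1/4}\mathcal P_j/\mathcal F$ and
$q_j=E^{-1/4}\mathcal Q_j/\mathcal F$, where
\[
\mathcal F=[1]-\frac{\alpha_*E}{t^2}[1]-\frac{\beta_*}{Et^2}[1],\qquad
\mathcal P_j=\alpha_j[1]-\frac{\beta_{(j)}}{Et}[1],\qquad
\mathcal Q_j=\beta_j[1]-\frac{\alpha_{(j)}E}{t}[1].
\]
In particular, whenever \eqref{proj} is defined,
\begin{equation}\label{yzu}
y=E\,\frac{\mathcal P_2\mathcal P_4}{\mathcal Q_1\mathcal Q_3},\qquad
z=-\frac{\mathcal P_1\mathcal Q_1}{\mathcal F^2},\qquad
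u=t^{2\varphi}\,\frac{\mathcal Q_1}{\mathcal P_2}.
\end{equation}
\end{theorem}

Put $\ta_j=\alpha_j/\Gamma(1+a_j)$ and $\tb_j=\beta_j/\Gamma(1-a_j)$. Then
$\ta_j\tb_j=\sn(a_j)$, where $\sn(x)=\pi^{-1}\sin\pi x$.

\begin{theorem}\label{th3}
Let $\Theta_0,\Theta_1,\tin\in\C$ be arbitrary. A solution of \eqref{ids} is the
solution $w$ for some $w\in\C^8$ if and only if $m^1_{11}\ne0$. In that case
\begin{equation}\label{mon}
m^1_{11}=e^{2\pi i\varphi-\pi i\tin},\qquad m^1_{12}=-2\pi i\,\ta_3\ta_4,\qquad
m^0_{21}=-2\pi i\,e^{-\pi i\tin}\ta_1\ta_2 .
\end{equation}
If $m^1_{11}=0$, then $y=-1+O(1/t)$ and $z=-t/8+O(1)$ as $t\to i\infty$ with
$\Re t$ bounded.
\end{theorem}

\begin{corollary}\label{cor}
For every solution with $m^1_{11}\ne0$ and every $\mu\in\mathbb R$, one can choose
$w$ so that \eqref{yzu} holds as $t\to i\infty$ with $\Re t-\mu\ln|t|$ bounded.
\end{corollary}

\begin{remark}
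We have $a_{1,2}=\varphi\pm\frac12\Theta_0$ and
$a_{3,4}=\varphi-\frac12\tin\pm\frac12\Theta_1$. If no $a_j$ is an integer,
\eqref{mon} determines all the coefficients in \eqref{yzu} once $\varphi$ is
chosen. In general they are found from Proposition~\ref{pr:match}.
\end{remark}

\begin{remark}\label{rem:minus}
Complex conjugation gives the same results for $t\to-i\infty$, with $B$ replaced
by $\overline{B(\bar t;\bar a)}$. The role of $m^1_{11}$ passes to $m^0_{11}$, and
the first formula in \eqref{mon} becomes $m^0_{11}=e^{-2\pi i\varphi}$. The other
two are unchanged.
\end{remark}

\section{Derivation I: The Series}\label{s:d1}

\subsection{Solutions near the point at infinity}\label{ss:inf}

Fix a small $\eta>0$ and let $\Xi=\{|\xi|<1-\eta\}\cup\{|\Im\xi|>\eta|\xi|\}$. For
small $\varepsilon>0$ put $r=\varepsilon^{-2}$. Let $\mathcal B$ consist of the
formal series $f=\sum_{k\ge0}c_kt^{-k}$ whose Borel transform
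$\hat f=\sum_{k\ge1}c_k\xi^{k-1}/(k-1)!$ is holomorphic in $\Xi$ and satisfies
\[
\|f\|=|c_0|+\frac{4\pi}r\sup_\Xi\,(1+r^2|\xi|^2)e^{-r|\xi|}|\hat f(\xi)|<\infty .
\]
Norms of this kind are standard \cite{Co}. Products correspond to convolutions,
and $\int_0^x(1+s^2)^{-1}(1+(x-s)^2)^{-1}ds\le4\pi/(1+x^2)$. Hence $\mathcal B$ is
a Banach algebra, with $\|t^{-1}\|=4\pi\varepsilon^2$.

Adjoin symbols $X_\pm$ with $X_+X_-=t^{-2}$; they stand for $E^{\pm1}/t$. The series
\[
f=f_0+\sum_{m\ge1}(f_mX_+^m+f_{-m}X_-^m),\qquad f_m\in\mathcal B,\qquad
\|f\|=\sum_m\|f_m\|\varepsilon^{|m|}<\infty,
\]
form a Banach algebra $\mathcal A$. Let $\mm$ be the closed ideal of those $f$ for
which $f_0$ has no constant term. The weight $(1+x^2)e^{-x}$ is decreasing, so
$\mathcal A$ grows as $\varepsilon\to0$, and the norm of any fixed element of $\mm$
tends to $0$.

The total derivative $\partial$ acts on the mode $f_m$ as
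$d/dt+m-(m\nu+|m|)t^{-1}$. Let $w$ range over a compact set, and let $K$ denote
constants independent of $\varepsilon$. For $m\ne0$ the operator $(d/dt+m)^{-1}$
divides $c_0$ by $m$ and the Borel transform by $m-\xi$. Its norm is therefore at
most $K/|m|$. The remaining term has norm at most $K|m|\varepsilon^2$, so
$\partial$ has a uniformly bounded inverse on the nonzero modes. If
$f_0=O(t^{-2})$, its primitive without constant term has Borel transform
$-\hat f_0/\xi$. Thus $\partial^{-1}f\in\mm$ is defined whenever $f_0=O(t^{-2})$.

If $f_0=t^{-1}g$ and $g$ has no constant term, that transform is
$-\xi^{-1}\int_0^\xi\hat g$, and the primitive has norm at most $\|g\|$. The zero
mode of $X_\pm f$ is $t^{-2}f_{\mp1}$, and
$\|t^{-1}f_{\mp1}\|\le4\pi\varepsilon\|f\|$. Therefore
\begin{equation}\label{est}
\|\partial^{-1}(X_\pm f)\|\le K\varepsilon\|f\|\quad(f\in\mathcal A),\qquad
\|\partial^{-1}(t^{-1}f)\|\le K\|f\|\quad(f\in\mm).
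\end{equation}

Substitute $p=E^{1/4}P$, $q=E^{-1/4}Q$ in \eqref{W}, and consider the equations
\begin{gather*}
P_j=\alpha_j+\partial^{-1}\Big(X_-Q_{(j)}-\frac{JP_j}{4t}\Big),\qquad
Q_j=\beta_j-\partial^{-1}\Big(X_+P_{(j)}-\frac{JQ_j}{4t}\Big),\\
J:=4\partial^{-1}(X_-Q_*-X_+P_*).
\end{gather*}
By \eqref{est}, for small $\varepsilon$ the right-hand sides define a contraction
of the unit ball of $w+\mm^8$. The fixed point is holomorphic in $w$. The element
$\sum P_jQ_j-\nu-J$ of $\mm$ is annihilated by $\partial$, so it vanishes. Hence
$S=\nu+J$ and \eqref{W} holds.

Next put $U=J+4X_+P_*+4X_-Q_*\in\mm$. From \eqref{W},
\[
\partial U=t^{-1}V,\qquad V=4(S-1)X_-Q_*-4(S+1)X_+P_* .
\]
The zero mode of $V$ is $O(t^{-2})$, hence so is that of $U$. It follows that
$tU=\partial^{-1}(U+V)\in\mm$, and
\begin{equation}\label{hF}
H:=h-\tfrac14\nu t+\tfrac18\nu^2=\tfrac14tU-\tfrac18J(2\nu+J)\in\mm,\qquad
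F:=\exp\partial^{-1}(t^{-1}H)\in1+\mm .
\end{equation}
So $\omega_\nu F$ is a $\tau$-function.

Decreasing $\varepsilon$ shows that the solution is unique in all of $w+\mm^8$. It
therefore does not depend on $\eta$ or $\varepsilon$, and it respects permutations
of the indices. For the same reason, $F$ is unchanged under
$(\alpha_j,\beta_j)\mapsto(c_j\alpha_j,\beta_j/c_j)$ with $\prod c_j=1$. Also,
replacing $w$ by $w^c:=(c\alpha,\beta/c)$ is equivalent to replacing $E^{1/4}$ by
$cE^{1/4}$ in $p$, $q$ and $F$.

Now take Laplace transforms along the rays of $\Xi$ in the lower half-plane. If
$\eta$ is small enough, elements of $\mathcal A$ become holomorphic functions for
$t\in\Sigma$, $|X_\pm|<\varepsilon$. Elements of $\mm$ are $O(|X_+|+|X_-|)$, because
$2|t|^{-1}\le|X_+|+|X_-|$. We obtain an actual solution of \eqref{W}, with
$\tau$-function $\tau(t;w)=\omega_\nu F$, in the curved half-strip
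\[
\Omega_w=\{t\in\Sigma:\ |\arg t-\tfrac\pi2|<\tfrac\pi4,\ |E^{\pm1}/t|<\varepsilon\}.
\]
We call it the solution $w$; formula \eqref{pq} is proved below.

\subsection{Shifts of the parameters}

\begin{lemma}\label{l:rec}
Suppose that along the curve $|E|=|t|^{-1/2}$ in $\Omega_w$ a solution of \eqref{W}
satisfies $(E^{-1/4}p,E^{1/4}q)=w+O(|t|^{-1/2})$. Then it is the solution $w$.
\end{lemma}

\begin{proof}
Fix a large $t$ on the curve and freeze $E$ and $X_\pm$. On the unit ball about
$w$, the holomorphic map $w'\mapsto(P,Q)(t,X_\pm;w')$ differs from the identity by
$O(|t|^{-1/2})$. So it takes the value $(E^{-1/4}p,E^{1/4}q)$ at some
$w'=w+O(|t|^{-1/2})$. At this $t$ our solution thus agrees with the solution
$w_t=(w')^c$, where $c=t^{(\nu'-\nu)/4}$. Clearly $w_t\to w$ as $t\to\infty$. For
large $t$ a fixed tail of the curve lies in $\Omega_{w_t}$, and the two solutions
agree on it. Now let $t\to\infty$.
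\end{proof}

Let $T_j$ replace $(\alpha_j,\beta_j)$ by $((a_j+1)\alpha_j,1/\alpha_j)$, so that
$a_j\mapsto a_j+1$. Put $T^{\bm}=\prod T_j^{m_j}$. These maps commute with
$w\mapsto w^c$, and the definition of $g_{\bm}$ gives
\begin{equation}\label{cocycle}
g_{\bm+\bm'}(w)=g_{\bm}(w)\,g_{\bm'}(T^{\bm}w).
\end{equation}
Call $w$ \emph{generic} if none of the numbers $a_j$, $a_1-a_2$, $a_3-a_4$ is an
integer.

\begin{lemma}\label{l:shift}
For generic $w$,
\[
p_j\tau(w)=t^{1/8}\alpha_j\tau(T_jw),\qquad q_j\tau(w)=t^{1/8}\beta_j\tau(T_j^{-1}w),
\qquad \tau(w)=-\alpha_*\tau(T^{\one}w).
\]
\end{lemma}

\begin{proof}
By symmetry take $j=1$. Apply the transformation \eqref{schl} to the solution $w$
on the curve $|E|=|t|^{1/2}$, and put $\hat E=E/t$. There $v=O(1/E)$ and
$\hat v=O(E/t)$, and \eqref{schl} gives
$(\hat E^{-1/4}\hat p,\hat E^{1/4}\hat q)=T_1w+O(|t|^{-1/2})$. By
Lemma~\ref{l:rec}, the transformed solution is the solution $T_1w$. By
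Theorem~\ref{th:schl}, $t^{-1/8}p_1\tau(w)$ is one of its $\tau$-functions. This
function is asymptotic to $\alpha_1\omega_{\nu+1}$, which proves the first
identity. The second follows from $p_1\hat q_1=t^{1/4}$.

Applying each of these identities twice, with \eqref{schl} and its inverse, we get
\begin{align*}
\alpha_1\alpha_2\,\tau(T_1T_2w)&=t^{-1/2}(p_1p_2-q_3q_4)\,\tau(w),\\
\beta_3\beta_4\,\tau(T_3^{-1}T_4^{-1}w)&=t^{-1/2}(q_3q_4-p_1p_2)\,\tau(w).
\end{align*}
The left-hand sides are thus opposite. Replacing $w$ by $T_3T_4w$ gives the third
identity.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

We first show that $\tau$ is holomorphic on $\RS\times\C^8$. For $w$ near a given
$w^0$, expand $\tau=\sum c_k(w)\ln^k(t/t_0)$ at a point $t_0\in\Omega_{w^0}$. The
plurisubharmonic functions $k^{-1}\ln|c_k|$ are locally bounded above, uniformly
in $k$. By (A) they tend to $-\infty$ for generic $w$, hence almost everywhere. By
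the sub-mean value inequality and Fatou's lemma they do so locally uniformly. This
proves the claim.

For $\alpha_*\ne0$ the function $\tau$ depends only on $t$, $a$ and $\alpha_*$. So
it has a Laurent expansion $\tau=\sum_n\alpha_*^nB_n(t;a)$, with $B_n$ holomorphic
on $\RS\times\C^4$. Put $B=B_0$. The last identity of Lemma~\ref{l:shift} gives
\[
B_n(t;a)=-\prod_j(a_j+1)^{n-1}B_{n-1}(t;a+\one).
\]
For generic $w$ it follows that
$\alpha_*^nB_n(t;a)=(-1)^ng_{n\one}(w)B(t;a+n\one)$, that is, $\tau=\tau_0$. By
\eqref{cocycle} we have, term by term,
\begin{equation}\label{shift}
\tau_{\bm}(w)=(-1)^ng_{\bm+n\one}(w)\,\tau_0(T^{\bm+n\one}w),\qquad n\in\Z .
\end{equation}
Hence \eqref{fourier} converges locally uniformly for generic $w$, and
Lemma~\ref{l:shift} yields \eqref{pq}. The terms of \eqref{fourier} are entire in
$w$, and the nongeneric $w$ form an analytic hypersurface. By the maximum principle
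the convergence is locally uniform everywhere. The identities extend by continuity,
which proves (ii) and (iii).

Finally, the equality
\begin{equation}\label{circle}
\tau(t;w^c)=\omega_\nu F(t,c^4E/t,c^{-4}/(Et);w)
\end{equation}
holds for $c$ near $1$ and large $t$ near the curve $|E|=1$. It therefore holds on
the connected set of all $(t,c)$ with $t\in\Sigma$ and
$|c^4E|^{\pm1}<\varepsilon|t|$. The constant terms in $c$ give $B=\omega_\nu F_0$.
As $\eta$ is arbitrary, (i) follows.\qed

\subsection{Asymptotics of System (\ref{ids})}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\tau_{\bm,n}$ be the $n$th term of \eqref{fourier}, and let $k=4n+\sum m_j$.
This term is multiplied by $c^k$ under $w\mapsto w^c$. Fix $\rho>0$. By
\eqref{shift} and \eqref{circle},
\[
\tau_{\bm}(w^c)=O(c^k\omega_{\nu+k})\quad\text{for}\quad c^4=\rho e^{i\phi}t^k/E,\quad
\phi\in\mathbb R,
\]
locally uniformly in generic $w$. For fixed $t$ and $\phi$, the quotient
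$\tau_{\bm}(w^c)/(c^k\omega_{\nu+k})$ is entire in $w$. By the maximum principle the
bound holds for all $w$. Cauchy's inequalities in $c$, with $\rho=2$ and
$\rho=\frac12$, now give
\[
\sum_{l\ge n}\tau_{\bm,l}=O(\omega_{\nu+k})\ \text{ if }|E|\le|t|^k,\qquad
\sum_{l\le n}\tau_{\bm,l}=O(\omega_{\nu+k})\ \text{ if }|E|\ge|t|^k .
\]
Since $\omega_{\nu+k}=\omega_\nu E^{k/4}t^{-k^2/8}$, Theorem~\ref{th1}(i) yields
\begin{align*}
\tau_0/\omega_\nu&=[1]-\alpha_*Et^{-2}[1]-\beta_*E^{-1}t^{-2}[1]
 +O(E^2t^{-8})+O(E^{-2}t^{-8}),\\
t^{1/8}E^{-1/4}\tau_{\be_j}/\omega_\nu&=\alpha_j[1]-\beta_{(j)}(Et)^{-1}[1]
 +O(Et^{-3})+O(E^{-2}t^{-6}),\\
t^{1/8}E^{1/4}\tau_{-\be_j}/\omega_\nu&=\beta_j[1]-\alpha_{(j)}Et^{-1}[1]
 +O(E^2t^{-6})+O(E^{-1}t^{-3}).
\end{align*}
In each line the first remainder is the upper tail of the series, and all its
terms contain the factor $\alpha_*$. If $\alpha_*=0$, it is absent. Otherwise
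\eqref{range} allows us to absorb it into a displayed term with nonzero
coefficient. The second remainder is the lower tail and is treated in the same way,
with $\beta_*$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Take $w$ from Theorem~\ref{th3}, whose proof does not use this step. In the given
region $|E|\asymp|t|^{\mu-\Re\nu}$. If $\alpha_*\ne0$, then
$\tau_{\bm}(w)=-\alpha_*\tau_{\bm}(T^{\one}w)$ for all $\bm$. So $T^{\one}w$ labels
the same solution, with $\nu$ increased by $4$. If $\Re\nu-\mu<-2$, repeat this
until either $\alpha_*=0$ or $-2\le\Re\nu-\mu<2$. If $\Re\nu-\mu>2$, use
$T^{-\one}$ and $\beta_*$ instead. In all cases \eqref{range} holds at the end.
\end{proof}

\section{Derivation II: The Monodromy Data}\label{s:d2}

\subsection{Wronskians}

Let $0<\arg t<\pi$. Put $K_0=\frac12(N_1+N_2)$, $K_1=\frac12(N_3+N_4)$ and
$\Lambda=(e^{t/4}t^{-\tin/4})^{\sigma_3}$. The function
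$\Psi(x)=t^{-\tin\sigma_3/2}Y(x/t)$ satisfies
\begin{equation}\label{linx}
\begin{gathered}
\frac{d\Psi}{dx}=\Big(\frac{\sigma_3}2+\frac{\mathsf A_0}x+\frac{\mathsf A_1}{x-t}\Big)\Psi,\\
\mathsf A_0=\Lambda\begin{pmatrix}-K_0&q_1q_2\\-p_1p_2&K_0\end{pmatrix}\Lambda^{-1},\qquad
\mathsf A_1=\Lambda\begin{pmatrix}K_1&-p_3p_4\\q_3q_4&-K_1\end{pmatrix}\Lambda^{-1}.
\end{gathered}
\end{equation}
This equation makes sense for all $(p,q)\in\C^8$. It has recessive solutions
\[
\psi_1\sim e^{x/2}(-x)^{-\tin/2}\tbinom10\quad(x\to-\infty),\qquad
\psi_2\sim e^{-x/2}x^{\tin/2}\tbinom01\quad(x\to+\infty).
\]
We continue $\psi_1$ to the plane cut horizontally from $0$ and $t$ to the right,
and $\psi_2$ to the plane cut to the left. If $c_{jk}(x)$ are the entries of the
coefficient matrix, then $\psi_2=e^{-x/2}x^{K_0}(x-t)^{-K_1}(\chi_1,\chi_2)^T$, where
\begin{equation}\label{volt}
\chi_1(x)=-\int_x^{+\infty}e^{-2\int_x^sc_{11}}c_{12}\chi_2\,ds,\qquad
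\chi_2(x)=1-\int_x^{+\infty}c_{21}\chi_1\,ds .
\end{equation}
Here $c_{11}-\frac12$, $c_{12}$ and $c_{21}$ are $O(1/x)$. So for large $x$ this is
a contraction in the norm $\sup(|x|^{1/2}|\chi_1|+|\chi_2|)$. There are similar
equations for $\psi_1$.

The vectors $\mathbf v_1,\dots,\mathbf v_4=
\Lambda\binom{q_2}{p_1},\Lambda\binom{q_1}{p_2},\Lambda\binom{p_3}{q_4},\Lambda\binom{p_4}{q_3}$
are eigenvectors of the residues at $x_1=x_2=0$ and $x_3=x_4=t$. Their eigenvalues
are $\mu_{1,2}=\pm\Theta_0/2$ and $\mu_{3,4}=\pm\Theta_1/2$. They give the Frobenius
solutions
\[
f_j=(x-x_j)^{\mu_j}\big(\mathbf v_j+O(x-x_j)\big)/\Gamma(1+2\mu_j).
\]
The $n$th step of the Frobenius recursion divides by $n(n+2\mu_j)$, so the factor
$1/\Gamma(1+2\mu_j)$ makes $f_j$ entire in $(p,q)$. With $[f,g]=\det(f,g)$, define
\[
\Delta=[\psi_1,\psi_2]_{\,0<\Im x<\Im t},\qquad
L_j=e^{-\pi i\mu_j}[\psi_1,f_j]_{\,\arg(x-x_j)=\pi},\qquad
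R_j=[f_j,\psi_2]_{\,\arg(x-x_j)=0}.
\]
These nine functions are entire in $(p,q)$.

They are also first integrals. Indeed, \eqref{W} says that
$t\dot{\mathbf v}_{1,2}=\mathsf A_1\mathbf v_{1,2}$ and
$t\dot{\mathbf v}_{3,4}=(\frac t2\sigma_3+\mathsf A_0)\mathbf v_{3,4}$. Hence
$\partial_t+\mathsf A_1/(x-t)$ maps solutions of \eqref{linx} to solutions, and it
removes the leading terms of $\psi_k$ and $f_j$. It therefore annihilates these
solutions when $\Theta_0,\Theta_1\notin\Z$, and by continuity always.

We have $[f_1,f_2]=-\sn(\Theta_0)$ and $[f_3,f_4]=\sn(\Theta_1)$. So the local
monodromies at $0$ and $t$ are
\begin{equation}\label{local}
\mathcal M_0f=e^{-\pi i\Theta_0}f-2\pi i[f,f_2]f_1,\qquad
\mathcal M_1f=e^{-\pi i\Theta_1}f+2\pi i[f,f_4]f_3 .
\end{equation}
For $\Im x>\Im t$ the solution $Y_2$ corresponds to
$(e^{-\pi i\tin/2}\psi_1,\psi_2)$. Following the loops of Section~\ref{s:mon}, we
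find
\begin{equation}\label{mW}
m^1_{11}=e^{-\pi i\tin/2}\Delta,\qquad m^1_{12}=-2\pi iR_3R_4,\qquad
m^0_{21}=-2\pi ie^{-\pi i\tin}L_1L_2 .
\end{equation}
For $\Im t<0$ the upper singular point is $0$, so the first formula gives
$m^0_{11}$ instead. This is the only change needed for Remark~\ref{rem:minus}.

\subsection{A model equation}

Put $k_0=\frac12(a_1+a_2)$ and $k_1=\frac12(a_3+a_4)$, and consider
\begin{equation}\label{model}
\frac{d\Phi}{dx}=\bigg(\frac{\sigma_3}2+\frac1x
\begin{pmatrix}-k_0&\beta_1\beta_2\\-\alpha_1\alpha_2&k_0\end{pmatrix}\bigg)\Phi .
\end{equation}
Its recessive solutions $\phi_1\sim e^{x/2}(-x)^{-k_0}\binom10$ and
$\phi_2\sim e^{-x/2}x^{k_0}\binom01$ have $[\phi_1,\phi_2]=e^{\pi ik_0}$ for
$\Im x>0$. Let $\mathbf M(a,c,x)={}_1F_1(a;c;x)/\Gamma(c)$. By the contiguous
relations, the first Frobenius solution is
\[
f=x^{\Theta_0/2}e^{-x/2}
\big(\beta_2\mathbf M(1-a_2,1+\Theta_0,x),\ \alpha_1\mathbf M(-a_2,1+\Theta_0,x)\big)^T .
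\]
The second is obtained by exchanging the indices $1$ and $2$. Recall that
$\mathbf M\sim e^xx^{a-c}/\Gamma(a)$ at $+\infty$ and
$\mathbf M\sim(-x)^{-a}/\Gamma(c-a)$ at $-\infty$. Thus
\begin{equation}\label{modelW}
[f,\phi_2]_{\arg x=0}=\tb_2,\qquad e^{-\pi i\Theta_0/2}[\phi_1,f]_{\arg x=\pi}=\ta_1 .
\end{equation}

\subsection{Matching}

\begin{proposition}\label{pr:match}
The solution $w$ has $\Delta=e^{\pi i\nu/2}$ and
\begin{equation}\label{match}
\begin{gathered}
(L_1,L_2,R_3,R_4)=(\ta_1,\ta_2,\ta_3,\ta_4),\\
(R_2,R_1)=e^{\pi ik_1}(\tb_1,\tb_2),\qquad (L_4,L_3)=e^{\pi ik_0}(\tb_3,\tb_4).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
Let $t\to i\infty$ along $|E|=1$, so that $(P,Q)=w+O(1/t)$. Conjugate \eqref{linx}
by $\Lambda E^{-\sigma_3/4}=t^{k_1\sigma_3}$. The residue at $0$ then tends to that
of \eqref{model}, and the residue at $t$ stays bounded. So $t^{-k_1\sigma_3}f_{1,2}$
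tend to the Frobenius solutions of \eqref{model}.

For real $x$ we have $|x-t|\ge|x|/2$, so the bounds used in \eqref{volt} are
uniform in $t$. By dominated convergence, $\chi$ tends to its counterpart for
\eqref{model}. For fixed $x$ we also have $t^{k_1}(x-t)^{-K_1}\to e^{\pi ik_1}$ and
$t^{-k_1}(t-x)^{K_1}\to1$. Hence
\[
t^{-k_1\sigma_3}(\psi_1,\psi_2)\to(\phi_1,e^{\pi ik_1}\phi_2).
\]
The Wronskians do not depend on $t$, so \eqref{modelW} gives $\Delta$, $L_{1,2}$
and $R_{1,2}$.

At $x=t$ use the variable $x-t$ and conjugate by
$\Lambda E^{\sigma_3/4}=(e^{t/2}t^{-k_0})^{\sigma_3}$. The limit is \eqref{model}
with $(\alpha_1,\beta_1,\alpha_2,\beta_2)$ replaced by
$(\beta_4,-\alpha_4,-\beta_3,\alpha_3)$. The recessive solutions now tend to
$(e^{\pi ik_0}\phi_1,\phi_2)$. This gives $L_3$ and $R_3$. Exchanging the indices
$3$ and $4$ gives $L_4$ and $R_4$.
\end{proof}

Together with \eqref{mW}, this proves \eqref{mon}.

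\subsection{The case $m^1_{11}\neq0$}

\emph{Uniqueness.} Let $\Theta_0,\Theta_1\notin\Z$ and $\Delta\ne0$. Then $t$, the
$\Theta$'s and the nine Wronskians determine $(p,q)$. To see this, take two points
with the same data and put $\Pi=(\psi_1',\psi_2')(\psi_1,\psi_2)^{-1}$ in the strip
$0<\Im x<\Im t$. The Wronskians fix the coordinates of each $f_j$ in the basis
$\psi_1,\psi_2$, so $\Pi f_j=f_j'$. Hence $\Pi$ is holomorphic at $0$ and $t$, and
is entire. Above and below the strip, $(\psi_1,\psi_2)$ corresponds to $Y_2$ and
$Y_1$ up to constant diagonal factors. So $\Pi\to I$ at infinity in all
directions. Thus $\Pi=I$ and $\mathbf v_j=\mathbf v_j'$.

\emph{Candidates for $w$.} Fix $t_0$. Let $W\subset\C^8$ be a small ball of initial
values whose centre has $\Delta\ne0$. On $W$ define holomorphic functions $\nu$ by
$\Delta=e^{\pi i\nu/2}$, then $a_j=N_j+(\nu-S)/4$, and then $\ta_j,\tb_j$ by
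\eqref{match}.

We claim that $\ta_j\tb_j=\sn(a_j)$. For $j=1$ this reads
\[
2\pi iL_1R_2=e^{\pi i\Theta_0/2}\Delta-e^{-\pi i(\Theta_0+\tin)/2},
\]
and for the other $j$ it is likewise an identity between entire functions of
$(p,q)$. It holds for the solutions $w$. Their values at $t_0$ fill an open set,
since $(p,q)=(e^{t/4}\alpha,e^{-t/4}\beta)+O(|w|^2)$ for small $w$. This proves the
claim.

For $n\in\Z$ define a meromorphic map $w^{(n)}$ on $W$ by
\[
\alpha_j^{(n)}=\Gamma(1+a_j+n)\,\ta_j,\qquad
\beta_j^{(n)}=(-1)^n\Gamma(1-a_j-n)\,\tb_j .
\]
Then $\alpha_j^{(n)}\beta_j^{(n)}=a_j+n$ and $w^{(n+1)}=T^{\one}w^{(n)}$. Where
$w^{(n)}$ is holomorphic, the solution $w^{(n)}$ has the same $\Theta$'s and
Wronskians as the solution through the given point of $W$. The two coincide by
uniqueness if $\Theta_0,\Theta_1\notin\Z$, and by continuity otherwise. In
particular $\tau_0(t_0;w^{(n)})\ne0$ there, because $h$ is regular at $t_0$. It
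remains to show that some $w^{(n)}$ is holomorphic at the centre.

\emph{One candidate is finite.} Choose $n_j\in\Z$ with $|\Re a_j+n_j|<1$ on $W$.
Then $w'=(\alpha_j^{(n_j)},\beta_j^{(n_j)})_j$ is holomorphic on $W$. Put
$\bm=-(n_1,\dots,n_4)$ and $G_n=g_{\bm+n\one}(w')$. We have
$w^{(n)}=T^{\bm+n\one}w'$, which by \eqref{cocycle} is holomorphic where $G_n\ne0$.
By \eqref{shift}, the holomorphic function
\[
\tau_{\bm}(t_0;w')=\sum_n(-1)^nG_nB(t_0;a+n\one)
\]
is nonzero wherever some $G_n$ is nonzero. If no $a_k$ with $k\ne j$ is an integer,
then $G_{n_j}\ne0$. So its zeros lie in finitely many sets of the form
$\{a_j=-n_j,\ a_k=-n_k\}$, $j\ne k$.

Each of these sets has codimension at least two. It lies on the irreducible quadric
$N_j-N_k=n_k-n_j$, and in the zero set of the entire function
$\Delta e^{2\pi i(N_j-S/4)}-1=e^{2\pi ia_j}-1$. This function does not vanish
identically on the quadric, since Theorem~\ref{th1} provides a solution with
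$a_j-a_k=n_k-n_j$ and $a_j\notin\Z$. (After a small change of $t_0$, these finitely
many solutions are regular at $t_0$.)

A holomorphic function whose zeros lie in a set of codimension two has no zeros.
Hence some $G_n$ is nonzero at the centre of $W$, and the solution through the
centre is the solution $w^{(n)}$.

\subsection{The case $m^1_{11}=0$}

These truncated solutions are known \cite{AK97,AK00,Sh25}. We give a short argument
valid for all $\Theta$'s.

Put $t=is$ and $\mathbf x=(y+1,\ z/t+\frac18)$. The first two equations
\eqref{ids} become $d\mathbf x/ds=\mathsf L\mathbf x+O(1/s)+O(|\mathbf x|^2)$. The
right-hand side is holomorphic in $(1/s,\mathbf x)$, and $\mathsf L$ has
eigenvalues $\pm\frac12$. The Lyapunov--Perron method gives a solution
$\mathbf x_0=O(1/s)$. The linearization along $\mathbf x_0$ has a propagator with
$\|\mathsf U(s,s')\|\le Ke^{0.6|s-s'|}$, and a solution $\mathbf d_0$ with
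$s^{-1}\ln|\mathbf d_0|\to-\frac12$. For each $c\in\C$ consider the equation
\[
\mathbf d(s)=c\,\mathbf d_0(s)-\int_s^\infty\mathsf U(s,s')\,\mathbf n(s',\mathbf d(s'))\,ds',
\]
where $\mathbf d=\mathbf x-\mathbf x_0$ and $\mathbf n=O(|\mathbf d|^2)$ is the
nonlinear part. For large $s$ it is a contraction in the norm
$\sup e^{0.4s}|\mathbf d|$. We obtain distinct solutions
$\mathbf x_0+c\,\mathbf d_0+O(e^{-0.8s})$, holomorphic in $c\in\C$. They have the
asymptotics stated in Theorem~\ref{th3}, which extend to bounded $\Re t$ by
Gronwall's lemma.

For these solutions $\dot h\sim t/8$, so $\ln|\tau(is)|\sim-s^2/32$. This is
impossible for a solution $w$. Indeed, after shifting $w$ as in the proof of
Corollary~\ref{cor}, $\mathcal F(is)$ does not tend to $0$, while
$\ln|\omega_\nu(is)|=O(s)$. Hence these solutions have $m^1_{11}=0$.

When $m^1_{11}=0$, \eqref{manifold} shows that $M^0$ and $M^1$ are not scalar, and
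that $m^0_{11}$ determines them up to diagonal conjugation. By (B), $m^0_{11}$
determines $y$ and $z$. So $c\mapsto m^0_{11}$ is an injective entire function. It
is therefore affine and onto (a similar argument appears in
\cite[Section 9]{AK19}). Thus our family contains all solutions with
$m^1_{11}=0$. Theorem~\ref{th3} is proved.\qed

\section{Comparison with Earlier Results}\label{s:cmp}

The parameters of \cite{AK19} are $\varphi$,
$\delta=\alpha_2\alpha_4/(\beta_1\beta_3)$, $\hat u=\alpha_4/\beta_3$ and
$\nu_{1,2}=1\mp\nu$. With them, \eqref{mon} becomes Theorem~3.3 of that paper.
Omitting the factors $[1]$, the first formula \eqref{yzu} reads
\[
y\approx\delta E\;\frac{\big(1-a_2/(\delta Et)\big)\big(1-a_4/(\delta Et)\big)}
{(1-a_1\delta E/t)(1-a_3\delta E/t)} .
\]
Theorem~3.1 of \cite{AK19} retains the numerator, and Theorem~3.2 the denominator.
The factor $\mathcal F$ is absent from both. It matters at the end of the range.
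For $\Re\nu=-2$ and $\alpha_*\ne0$ we get $y\sim t^2/(\alpha_*E)$ and
$z\approx ty/(y-1)^2$, so $z$ has a chain of double poles at bounded distance from
the axis.

Let $G$ be the Barnes function. For generic $w$ we have
$g_{j,n}=\ta_j^nG(1+a_j+n)/G(1+a_j)$, so $\tau_0$ has the form proposed in
\cite{Na,LNR}. The parameters called $\nu$ and $\rho$ in \cite{LNR} are given by
\[
e^{2\pi i\nu_{\rm LNR}}=e^{\pi i\tin/2}m^1_{11},\qquad
e^{2\pi i\rho_{\rm LNR}}=-4\pi^2\ta_*=e^{\pi i\tin}m^1_{12}m^0_{21}.
\]
In those papers and in \cite{NN}, the place of $1+\sum D_kt^{-k}$ is taken by an
irregular conformal block. We make no use of that interpretation.

\section{Asymptotics for $t\to0$ and the Connection Constant}\label{s:zero}

The function $\tau_0$ is normalized at $i\infty$, so its leading coefficient at
$t=0$ is the connection constant. In this section $j$ runs over $2,3,4$. Put
\[
b=\tfrac12\nu-a_1,\qquad \theta_j=a_j-b,\qquad \ell=a_2+a_3+a_4,\qquad
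\hat G(x)=G(1+x)/G(1-x).
\]
Define $\sigma$ (half of the exponent so named in \cite{J,AK19}) and $\kappa$ by
\begin{gather}
2e^{\pi i\nu}\cos2\pi\sigma=\sum_{k=1}^4e^{2\pi ia_k}-2-4\pi^2(\ta_*+e^{\pi i\nu}\tb_*),
\label{sigma}\\
e^{2\pi i\kappa}=1+2\pi i\,e^{\pi i\ell}\,\tb_2\tb_3\tb_4/\ta_1 .\label{kappa}
\end{gather}
Finally let $h_0=\sigma^2-\frac12\sum\theta_j^2$.

\begin{theorem}\label{th4}
Let $w$ be small, and let $\sigma$ be a root of \eqref{sigma} near $0$. Then
$\tau_0=Ct^{h_0}(1+O(|t|^{3/4}))$ as $t\to0$ with $\arg t=\pi/2$. The coefficient
$C$ is holomorphic in $w$, and as meromorphic functions
\begin{equation}\label{C}
C=\frac{e^{\pi i(a_1\kappa-h_0-\nu^2/8)}\displaystyle\prod_{j=2}^4
\frac{G(1+\theta_j+\sigma)\,G(1+\theta_j-\sigma)\,\hat G(\kappa-a_j)}{G(1-a_j)}}
{G(1+a_1)\,G(1+2\sigma)\,G(1-2\sigma)\,\hat G(\kappa)\,
\hat G(\kappa-b+\sigma)\,\hat G(\kappa-b-\sigma)} .
\end{equation}
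\end{theorem}

\begin{remark}
Formula \eqref{C} determines the constant for all generic monodromy data. By
\cite{J} and \cite[Theorem B]{LNR}, a generic $\tau$-function is a constant multiple
of a series in $t$ and $t^{\pm2\sigma}$, times $t^{h_0}$. That series is a Fredholm
determinant depending analytically on the monodromy data. By Theorem~\ref{th1}, the
coefficient of $t^{h_0}$ in $\tau_0$ is then analytic in $w$, so it is given by the
continuation of \eqref{C}. The formula conjectured in \cite{LNR} uses a different
auxiliary parameter, and we have not compared the two expressions.
\end{remark}

\begin{remark}
If all $a_k$ equal $a$ and $\sigma=0$, then $\kappa=a$ and
$C^{-1}=e^{\pi ia^2}G(1+a)^2G(1-a)^2$. This is the Basor--Widom constant \cite{BW}
for the sine kernel.
\end{remark}

The proof relates $\ln\tau$ to the classical action, following Its, Lisovyy and
Prokhorov \cite{ILP,IP}. The permutation symmetry of \eqref{W} supplies all the
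connection data that this method needs.

\subsection{Limits at the origin}

Let $\{k,l,m,n\}=\{1,2,3,4\}$ and $c_k=a_k-\nu/4$, so that $c_1+c_j=\theta_j$. Put
$p_k^\circ=t^{c_k}p_k$, $q_k^\circ=t^{-c_k}q_k$ and
$\rho_{kl}=p_k^\circ p_l^\circ-q_m^\circ q_n^\circ$. Then \eqref{W} gives
\begin{gather*}
t\dot p_k^\circ=(\tfrac t4+c_k+c_l)p_k^\circ-\rho_{kl}q_l^\circ,\qquad
t\dot q_l^\circ=-(\tfrac t4+c_k+c_l)q_l^\circ-\rho_{mn}p_k^\circ,\\
2\dot\rho_{kl}=p_k^\circ p_l^\circ+q_m^\circ q_n^\circ,\qquad
h=\tfrac14tS+\sigma_t^2-\tfrac12\textstyle\sum\theta_j^2,\qquad
\sigma_t^2:=\theta_2^2+\rho_{12}\rho_{34}.
\end{gather*}
Move from $t=i$ towards $0$. As long as all $|\rho_{kl}|\le\frac1{16}$, Gronwall's
lemma gives $p^\circ,q^\circ=O(|w|\,|t|^{-1/8})$, and then $\rho_{kl}=O(|w|^2)$. For
small $w$ these bounds therefore persist. So $\rho_{kl}=\rho^0_{kl}+O(|t|^{3/4})$,
uniformly in $w$. Define for the moment $\sigma^2=\lim\sigma_t^2$. Then
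$h=h_0+O(|t|^{3/4})$, which gives the stated behaviour of $\tau_0$ with a
holomorphic nonzero $C$.

Let $\psi^+$ and $\psi^-$ be the continuations of $\psi_1$ to large positive $x$,
passing above and below both singular points. In the strip
$\psi^+=\mathcal M_1^{-1}\psi_1$ and $\psi^-=\mathcal M_0\psi_1$. We have
$[\psi^\pm,\psi_2]=e^{\pm\pi i\theta_2}$. By \eqref{local},
$[\psi_1,\psi^+]=-2\pi iL_3L_4$ and $[\psi_1,\psi^-]=-2\pi iL_1L_2$. Therefore
\[
\Delta\,[\psi^+,\psi^-]=-2\pi i\,(e^{\pi i\theta_2}L_1L_2-e^{-\pi i\theta_2}L_3L_4).
\]
As $t\to0$ we have $t\mathsf A_1\to0$. So on $|x|\ge1$ equation \eqref{linx} tends
to \eqref{model}, with $\alpha_1\alpha_2$ replaced by $\rho^0_{12}$ and $a_{1,2}$ by
$\theta_2\pm\sigma$. By \eqref{volt}, \eqref{local} and \eqref{modelW},
$[\psi^+,\psi^-]=-2\pi i\tilde\rho_{12}$, where
$\tilde\rho_{kl}=\rho^0_{kl}/\prod_\pm\Gamma(1+c_k+c_l\pm\sigma)$. Inserting
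\eqref{match} and permuting the indices, we obtain
\begin{equation}\label{rho}
\tilde\rho_{kl}=e^{-\pi i(a_m+a_n)}\ta_k\ta_l-\tb_m\tb_n .
\end{equation}

The relation $\rho^0_{12}\rho^0_{34}=\sigma^2-\theta_2^2$ means that
$\tilde\rho_{12}\tilde\rho_{34}=\sn(\sigma+\theta_2)\sn(\sigma-\theta_2)$. By
\eqref{rho} this is exactly \eqref{sigma}. From \eqref{kappa} and \eqref{rho},
\begin{equation}\label{fact}
\ta_*=e^{\pi i(\ell-\kappa)}\frac{\prod_j\sn(a_j)}{\sn(\kappa)},\qquad
\tilde\rho_{1j}=e^{\pi i(a_j+\kappa-\ell)}\,\ta_1\ta_j\,\frac{\sn(a_j-\kappa)}{\sn(a_j)} .
\end{equation}
Substitute this $\ta_*$, and $\tb_*=\prod_{k=1}^4\sn(a_k)/\ta_*$, in \eqref{sigma}.
Clearing denominators gives
\begin{equation}\label{saddle}
\prod_j\sn(\kappa-a_j)=e^{\pi ia_1}\,\sn(\kappa)\,\sn(\kappa-b+\sigma)\,\sn(\kappa-b-\sigma).
\end{equation}
Since $\hat G(x+1)=-\hat G(x)/\sn(x)$, this shows that \eqref{C} does not depend on
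the choice of $\kappa$.

\subsection{Variation of the constant}

Let $d$ be the differential in $w$ at fixed $t$, and let
$\vartheta=\frac12\sum_{k=1}^4(q_kdp_k-p_kdq_k)$. Hamilton's equations and Euler's
identity give $\partial_t\vartheta=d(h/t-S/4)=\partial_t\,d(\ln\tau_0-h)$. For
$|\nu|<\frac12$, the elements of $\mm$ found in Subsection~\ref{ss:inf} are
$O(|t|^{-1/2})$ on the imaginary axis, uniformly in $w$. By Cauchy's inequalities,
so are their differentials. Letting $t\to i\infty$ and using \eqref{hF}, we get
\begin{equation}\label{action}
d(\ln\tau_0-h)=\vartheta-\sum_{k=1}^4a_k\,d\ln\alpha_k+d(\tfrac12\nu+\tfrac18\nu^2).
\end{equation}

In the notation of Appendix~\ref{s:app} put $\mu=\frac12(n_2+n_3+n_4-n_1)$ and
$r_j=p_1\xi_j=t^{-\theta_j}\rho_{1j}$. Then $n_j=\mu+\theta_j$ and
$S=4\mu+4v+2\sum\theta_j$. Formula \eqref{hA} becomes
$r_2r_3r_4/p_1^2=\sigma_t^2-\mu^2$, and \eqref{formA} becomes
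\[
\vartheta=\sum_j(\theta_j\,d\ln r_j-d\theta_j)+\sigma_t\,d\eta_t,\qquad
\eta_t=\ln\frac{\sigma_t-\mu}{\sigma_t+\mu}.
\]
Work in a small ball of generic $w$ on which $\sigma$ and the $\rho^0_{1j}$ do not
vanish. For small $t$ the function $\eta_t$ is holomorphic there, since
$p_1(\sigma_t\pm\mu)$ are holomorphic with product $r_2r_3r_4\neq0$. Let $t\to0$ in
\eqref{action}. The exact form $d(\eta_t-2\sigma_t\ln t)$ must converge, because all
the other terms do. Writing $\equiv$ for equality modulo forms $\sigma\,d\eta$ with
$\eta$ holomorphic, we obtain
\[
d\ln C\equiv\sum_j\theta_j\,d\ln\rho^0_{1j}-\sum_{k=1}^4a_k\,d\ln\alpha_k
+d\Big(h_0+\frac\nu2+\frac{\nu^2}8-\sum_j\theta_j\Big).
\]

Now use $x\,d\ln\Gamma(1+x)=d[\ln G(1+x)+\frac12x(x+1-\ln2\pi)]$ and
$\sum a_k^2=\frac14\nu^2+\sum\theta_j^2$. Differentials of functions of $\sigma$ are
$\equiv0$, and the polynomial terms cancel:
\[
d\ln C\equiv d\ln\frac{(2\pi)^{2b}\prod_{j,\pm}G(1+\theta_j\pm\sigma)}{\prod_kG(1+a_k)}+\chi,
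\qquad \chi=\sum_j\theta_j\,d\ln\tilde\rho_{1j}-\sum_ka_k\,d\ln\ta_k .
\]
Since $\sum\theta_j=a_1-b$, formulae \eqref{fact} give
\[
\chi=\sum_j\big[\theta_j\,d\ln\sn(a_j-\kappa)-a_j\,d\ln\sn(a_j)+\pi i\theta_j\,da_j\big]
+b\,d\ln\sn(\kappa)+\pi ia_1\,d(\kappa-\ell).
\]
In the first term write $\theta_j=(a_j-\kappa)+(\kappa-b)$, and apply
\eqref{saddle} to the part proportional to $\kappa-b$. The function
$\mathcal L(x)=x\ln2\pi-\ln\hat G(x)$ satisfies $d\mathcal L=x\,d\ln\sn(x)$. Hence
\[
\chi\equiv d\Big[\mathcal L(\kappa)+\sum_\pm\mathcal L(\kappa-b\pm\sigma)
+\sum_j\big(\mathcal L(a_j-\kappa)-\mathcal L(a_j)\big)
+\pi i\Big(a_1\kappa+\frac12\sum_ka_k^2-\frac{\nu^2}4\Big)\Big].
\]
Let $C_1$ be the right-hand side of \eqref{C}. We have shown that
$d\ln(C/C_1)=\sigma\,d\eta$ for some $\eta$. Applying $d$ gives
$d\sigma\wedge d\eta=0$, so
\begin{equation}\label{wedge}
d(C/C_1)\wedge d\sigma=0 .
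\end{equation}

Finally consider the slice $\alpha_3=\beta_3=\alpha_4=\beta_4=0$. There $P=\alpha$,
$Q=\beta$ and $\tau_0=\omega_\nu$, so $C=1$. We may take $\kappa=0$ and
$\sigma=b=\frac12(a_2-a_1)$, and substitution gives $C_1=1$. Choose a point of the
slice with $\alpha_1\neq0$ and $a_1\ne a_2$. Near it $C/C_1$ and $\sigma$ are
holomorphic, \eqref{wedge} holds by density, and the level sets of $\sigma$ meet
the slice transversally. Hence $C=C_1$ near this point. Theorem~\ref{th4} follows
by analytic continuation.\qed

\appendix
\section{Appendix: Schlesinger Transformations}\label{s:app}

The following are the elementary Schlesinger transformations of \cite{JM} (see
also \cite{Ok}), written in the variables \eqref{W}. For $\{j,k,l\}=\{2,3,4\}$ put
\[
\xi_j=p_j-q_kq_l/p_1,\qquad v=q_2q_3q_4/p_1,\qquad \hat v=p_1\xi_2\xi_3\xi_4/t .
\]

\begin{theorem}\label{th:schl}
Let $(p,q)$ solve \eqref{W} with $\tau$-function $\tau$, and let $p_1\not\equiv0$.
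Then
\begin{equation}\label{schl}
\begin{aligned}
\hat p_1&=t^{-1/4}p_1(N_1+1+\hat v-v),&\qquad \hat q_1&=t^{1/4}/p_1,\\
\hat p_j&=t^{-1/4}\xi_j,& \hat q_j&=t^{1/4}(q_j+p_1\xi_k\xi_l/t)
\end{aligned}
\end{equation}
solve \eqref{W} with $\tau$-function $t^{-1/8}p_1\tau$. The inverse map is given by
the same formulae, with $p$ and $q$ exchanged and $+1$ replaced by $-1$.
\end{theorem}

\begin{proof}
The last claim is checked by substitution. Put $n_m=N_m-v$ for $m=1,\dots,4$, and
$n=\sum n_m$. Then $q_j\xi_j=n_j$ and $n_2n_3n_4=tv\hat v$. Also
$\hat N_j=n_j+\hat v$ and $\hat N_1=n_1+1+\hat v$. From $q_*=N_1v$ and
$p_*=N_2N_3N_4/v$ we get
\begin{equation}\label{hA}
h=\tfrac14tn-\tfrac18n^2+t(v+\hat v)+n_2n_3+n_2n_4+n_3n_4 .
\end{equation}
Likewise $\hat p_*=\hat N_1\hat v$ and $\hat q_*=\hat N_2\hat N_3\hat N_4/\hat v$. So
$\hat h$ is given by \eqref{hA} with $n+1$ in place of $n$, and
\begin{equation}\label{hh}
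\hat h-h=\tfrac14(t-n)-\tfrac18=t\dot p_1/p_1-\tfrac18 .
\end{equation}
Differentiating the definition of $\xi_j$ gives
\begin{equation}\label{formA}
\sum_{m=1}^4q_m\,dp_m=n_1\,d\ln p_1+\sum_{j=2}^4n_j\,d\ln\xi_j+2\,dv .
\end{equation}
Now let $t$ vary too. From $\sum\hat q_md\hat p_m=\sum\hat N_md\ln\hat p_m$ we find
\[
\sum\hat q_m\,d\hat p_m=\sum q_m\,dp_m-\tfrac14(n+1)\,d\ln t
+d(\hat N_1+\ln p_1+\hat v-2v).
\]
By the first equality in \eqref{hh}, the Poincar\'e--Cartan form
$\sum q_mdp_m-h\,d\ln t$ changes by a closed form. So the birational map
\eqref{schl} takes solutions to solutions. The second equality in \eqref{hh} gives
the $\tau$-function.
\end{proof}

\end{document}
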